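# Hydrodynamic and Newtonian limits for all time: from the relativistic Vlasov–Maxwell–Boltzmann system to the classical Euler–Poisson system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the combined hydrodynamic and Newtonian limit from the one-species relativistic Vlasov–Maxwell–Boltzmann system to the Euler–Poisson system holds uniformly on the half-line $t\ge0$. The data are well-prepared irrotational flows in $\mathbb R^3$, with a small amplitude that is independent of the Knudsen number $\varepsilon$ and of the speed of light $c$. For all $\varepsilon\in(0,1]$ and $c\ge c_0$, with no relation between them, the kinetic solution is global and stays within $O(\varepsilon+c^{-1})$ of the Euler–Poisson flow in $L^\infty$. The proof includes a global theory for the relativistic Euler–Maxwell system that is uniform in $c$.

## 1. Introduction

### 1.1. Background and formulation

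Electrons moving in a fixed ion background are described by the relativistic Vlasov–Maxwell–Boltzmann system (rVMB)

$$
\begin{cases}
\partial_tF+v\cdot\nabla_xF-(E+c^{-1}v\times B)\cdot\nabla_pF=\varepsilon^{-1}Q(F,F),\\
\partial_tE=c\nabla\times B+\int vF\,dp,\qquad \partial_tB=-c\nabla\times E,\\
\operatorname{div}E=1-\int F\,dp,\qquad \operatorname{div}B=0 .
\end{cases}\tag{1.1}
$$

Here $x,p\in\mathbb R^3$, and all physical constants other than $\varepsilon$ and $c$ have been scaled out. With $p^0=\sqrt{c^2+|p|^2}$, the kinetic energy is $\mathsf e=c(p^0-c)$ and the velocity is $v=\nabla_p\mathsf e=cp/p^0$. The collision operator is that of hard balls,

$$
Q(F,F)=\int_{\mathbb R^3}\int_{\mathbb S^2}v_\phi\,[F(p')F(p_*')-F(p)F(p_*)]\,d\mathbf n\,dp_*,\qquad v_\phi=\frac{c\,\mathfrak g\sqrt{\mathfrak g^2+4c^2}}{4p^0p_*^0},
$$

where $\mathfrak g^2=2(p^0p_*^0-p\cdot p_*-c^2)$ and $\mathbf n$ is the outgoing direction in the center of momentum frame. We write $Q(F,G)$ for the associated symmetric bilinear form. The equilibrium $\mu$ is the multiple of $e^{-\mathsf e}$ with mass one.

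### 1.2. The relativistic Euler–Maxwell system and the classical Euler–Poisson system

Let $M_c(\rho,\pi)$ be the Maxwellian with density $\rho$, momentum $\rho\pi$, and the same entropy per particle as $\mu$. Let $\mathcal H(\rho,\pi)$ be its energy. Isentropic flows with zero generalized vorticity $\nabla\times\pi-B/c$ solve the relativistic Euler–Maxwell system (rEM) in the form

$$
\partial_t\pi=-E-\nabla\mathcal H_\rho,\qquad \partial_tE=c\nabla\times B+\mathcal H_\pi,\qquad \rho=1-\operatorname{div}E,\qquad B=c\nabla\times\pi; \tag{1.2}
$$

see Section 2.1. For $c=\infty$ we keep only the curl-free parts of these equations. This gives the Euler–Poisson system (EP)

$$
\partial_t\rho+\operatorname{div}(\rho\pi)=0,\quad \partial_t\pi+\pi\cdot\nabla\pi+\tfrac52\nabla\rho^{2/3}=-E,\quad \operatorname{div}E=1-\rho,\quad\nabla\times\pi=\nabla\times E=0. \tag{1.3}
$$

The corresponding Maxwellian $M_\infty(\rho,\pi)$ is the classical one, with temperature $\rho^{2/3}$.

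### 1.3. A brief review of the Newtonian and hydrodynamic limits

Small irrotational solutions of EP are global, by Guo [7]. At a fixed speed of light, the same is true for Euler–Maxwell, by Germain–Masmoudi [6], Ionescu–Pausader [12] and, in the relativistic case, Guo–Ionescu–Pausader [8]. Peng–Wang [16] proved the Newtonian limit of Euler–Maxwell locally in time.

The kinetic derivations of these flows cover a time interval that is finite for each $\varepsilon$. Guo–Jang [9] derived EP for $t\le\varepsilon^{-m}$ with $m<1/2$; see Li–Wang [14] for ions. Guo–Xiao [11] and Duan–Yang–Yu [5] derived relativistic and non-relativistic Euler–Maxwell, respectively, at fixed $c$, on intervals that grow as $\varepsilon\to0$. Global Newtonian limits are known at fixed Knudsen number [1, 13].

Wang–Xiao [20] took the two limits independently, in the absence of fields. Wang–Xiong–Zhang [19] did so for (1.1), and obtained the bound $C_T(\varepsilon+c^{-1})$ for $t\le T$, $\varepsilon\le\varepsilon_0(T)$ and $c\ge c_0(T)$. Since the limiting flow is global, one expects that $T=\infty$ can be allowed. We prove this, with the same rate.

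### 1.4. Main results

Let $\Gamma$ range over the translations $\partial_i$ and the rotation generators $\Omega_i$, acting on vector fields as Lie derivatives. We take fluid data $(\pi_0,E_0)$, which may depend on $c$, such that, with $B_0=c\nabla\times\pi_0$,

$$
\sum_{|I|\le N+1}\|\langle x\rangle^{5/4}\Gamma^I(\pi_0,E_0,B_0)\|_{L^2}+c\|\nabla\times(E_0,B_0)\|_{H^N}\le\delta. \tag{1.4}
$$

Put $\rho_0=1-\operatorname{div}E_0$ and $\Xi_i=(p^0/c)\partial_{p_i}$, and define

$$|||G|||_k^2=\sum_{|\alpha|+|I|\le k}\iint|\partial_x^\alpha\Xi^IG|^2\mu^{-1}dp\,dx .$$

We take kinetic data with $F^{in}\ge0$ that satisfy the constraints in (1.1) and

$$
|||F^{in}-M_c(\rho_0,\pi_0)|||_5+\|(E^{in}-E_0,B^{in}-B_0)\|_{H^5}\le\varepsilon\delta. \tag{1.5}
$$

**Theorem 1.1.** *There are absolute constants $N,c_0,\delta_0,C$ with the following property. Let $\varepsilon\in(0,1]$, $c\ge c_0$ and $\delta\le\delta_0$, and assume (1.4)–(1.5). Then (1.1) has a unique global solution, with $F\ge0$ and with $|||F-\mu|||_5+\|(E,B)\|_{H^5}$ bounded. System (1.2) has a global solution $(\rho^c,\pi^c,E^c,B^c)$ with data $(\pi_0,E_0)$, and*

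$$
\sup_{t\ge0}\Big\{\|e^{|p|/4}(F-M_c(\rho^c,\pi^c))\|_{L^\infty}+\|(E-E^c,B-B^c)\|_{L^\infty}\Big\}\le C\delta\varepsilon^{1/3}. \tag{1.6}
$$

The main result is the combined limit.

**Theorem 1.2.** *Under the same assumptions, let $(\bar\rho,\bar\pi,\bar E)$ be the global solution of (1.3) whose data are the curl-free parts of $(\pi_0,E_0)$. Then*

$$
\sup_{t\ge0}\Big\{\|e^{|p|/4}(F-M_\infty(\bar\rho,\bar\pi))\|_{L^\infty}+\|E-\bar E\|_{L^\infty}+\|B\|_{L^\infty}\Big\}\le C\delta(\varepsilon+c^{-1}). \tag{1.7}
$$

*At the fluid level,*

$$\sup_{t\ge0}\|(\rho^c-\bar\rho,\pi^c-\bar\pi,E^c-\bar E,B^c)\|_{L^\infty}\le C\delta c^{-1}.$$

**Remark 1.3.** The theorems apply to every small, neutral, irrotational $C_c^\infty$ perturbation of the density and velocity, with $E^{in}$ the Coulomb field, $B^{in}=0$ and $F^{in}=M_c(\rho_0,\pi_0)$. These are the Euler–Poisson flows considered in [7, 9, 19].

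**Remark 1.4.** The last term in (1.4) says that the initial light waves have size $O(c^{-1})$, as in [19]. Condition (1.5) allows generalized vorticity and entropy variations of size $\varepsilon\delta$. The finite-time result [19] allows generalized vorticity of size $c^{-1}$, which is not covered here. We do not claim that the exponent in (1.6) is optimal.

### 1.5. Main difficulties and strategy of the proof

**(1) Times beyond $1/\varepsilon$.** On this time scale viscosity has an effect of order one on the energy, so we cannot expand around an inviscid flow. Instead we add to (1.2) the Chapman–Enskog damping of its Klein–Gordon modes, and show that the kinetic solution stays within $O(\varepsilon\delta)$ of the damped flow. The splitting into a damped irrotational flow and an $O(\varepsilon)$ remainder is due to Rousset–Sun [17], for the Navier–Stokes–Poisson system.

**(2) Dispersion uniformly in $c$.** The damped flow solves a quasilinear Klein–Gordon system with two speeds, whose ratio is unbounded, and it has space-time resonances. Following Deng [2] we use rotation fields. We work with a weight only slightly larger than $|x|^{1/2}$, so that any small power gain in the quadratic terms suffices. The gain comes from oscillation when $c$ is below a small power of $t$, and from the fast dispersion of light otherwise.

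**(3) Light waves in the remainder.** When $c\gg1/\varepsilon$, light oscillates faster than particles collide, and the velocity that it carries is barely dissipated. We obtain only $c^{-2}$ times the usual dissipation for this component. A Strichartz estimate converts this weak dissipation into an $L^2_tL^\infty_x$ bound that is uniform in $c$. This step removes any relation between $\varepsilon$ and $c$.

We also use the macro–micro decomposition of Liu–Yang–Yu [15], an $\varepsilon^2$-weighted top-order energy as in [5], the temperature weight of [9], compensating functionals of Kawashima type as in [4], and Shatah's normal form [18].

### 1.6. Organization of the paper

Section 2 collects properties of Maxwellians and of the collision operator. Section 3 solves the damped fluid system, and Section 4 proves its Newtonian limit. Section 5 builds an approximate kinetic solution, and Section 6 estimates the remainder. The theorems are proved in Section 7.

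### 1.7. Notations

Implicit constants are independent of $\varepsilon$, $c$ and $t$. The $L^2$ norm is $\|\cdot\|$, and $\|u\|_{\Gamma,N}=\sum_{|I|\le N}\|\Gamma^Iu\|$. The Helmholtz projections are $\mathbb P^\parallel,\mathbb P^\perp$. The Littlewood–Paley projections are $\Delta_K,\Delta_{\le K}$, with $K\in2^{\mathbb Z}$. The function $\chi$ is a radial cutoff equal to one near the origin.

A Fourier multiplier $n(D)$ is *admissible of order $k$* if $|\partial^\alpha n|\lesssim_\alpha|\xi|^{-|\alpha|}\langle\xi\rangle^k$. Those of order zero are bounded on $L^q$ for $1<q<\infty$. They are also bounded for the norm $\|\langle x/d\rangle^b\,\cdot\,\|$ when $0\le b<3/2$, uniformly in $d\ge1$.

For functions of $p$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $L^2(\mu^{-1}dp)$, and $|G|_k=\sum_{|I|\le k}|\Xi^IG|$. Norms of functions of $(x,p)$ use the same measure in $p$. A subscript $\nu$ or $1/\nu$ inserts that weight, where $\nu$ is the collision frequency of $\mu$.

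## 2. Preliminaries

### 2.1. Maxwellians

Let $\psi=(1,p,\mathsf e)$. A Maxwellian has the form $M=\exp(\lambda\cdot\psi)$ with $\lambda=(\lambda_0,\beta u,-\beta)$. We write it as $M[w]$, where $w=(\rho,j,\mathcal H)=\int\psi M\,dp$, and we let $\mu=M[w_0]$.

We only use $w$ near $w_0$. There $\lambda$ and all moments of $M$ are smooth functions of $(w,c^{-2})$, up to and including $c^{-2}=0$. Moreover $|\partial_w^nM|_{k,\nu}\lesssim_{n,k}1$, since $\mathsf e\ge|p|-1$.

The identity $\int\nabla_p(\psi M)\,dp=0$ gives, with $P=\rho/\beta$,

$$
J(w):=\int vM=\rho u,\qquad f^i(w):=\int v_i\psi M=\big(\rho u_i,\ u_ij+P\mathbf e_i,\ (\mathcal H+P)u_i\big).
$$

Call $g$ *microscopic* if $\int\psi g\,dp=0$. Since $v=p-c^{-2}v\mathsf e$, for microscopic $g$ we have

$$
J(w)=j-c^{-2}\int v\mathsf eM,\qquad \int vg=-c^{-2}\int v\mathsf eg. \tag{2.1}
$$

The entropy $\eta(w)=\int(M\log M-M)=\lambda\cdot w-\rho$ is uniformly convex, and $\eta'=\lambda$. Differentiating the relation $\eta/\rho=\text{const}$, with $j=\rho\pi$, gives

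$$
\mathcal H_\pi=\rho u,\qquad \rho\mathcal H_\rho=\mathcal H+P,\qquad \rho\,d\mathcal H_\rho=dP+\rho u\cdot d\pi .
$$

Hence a solution of (1.2) satisfies Maxwell's equations with current $J(w)$, together with the five balance laws

$$
\partial_tw+\partial_if^i(w)=S(w;E,B):=-\big(0,\ \rho E+c^{-1}J\times B,\ J\cdot E\big). \tag{2.2}
$$

We note the identity $\lambda(w)\cdot S(w;E,B)=0$.

At equilibrium $\mathcal H''=\operatorname{diag}(\mathsf h,\omega^2I)$, where $\mathsf h=\frac53+O(c^{-2})$ and $\omega=1+O(c^{-2})$. We set

$$\Lambda=\omega(1+\mathsf h|D|^2)^{1/2},\qquad \Lambda_c=(\omega^2+c^2|D|^2)^{1/2}.$$

### 2.2. The collision operator

Let $L_wg=-2Q(M[w],g)$ and $L=L_{w_0}$. Let $\mathbf P$ be the orthogonal projection onto the span of $\psi\mu$. We use the following estimates of Wang–Xiao [20], which are also recalled in [19, Lemma 2.1]. Uniformly for $c\ge c_0$,

$$
v_\phi\le\min\{c,|p-p_*|\},\qquad \nu\approx\min\{\langle p\rangle,c\}\approx1+|v|,\qquad \langle Lg,g\rangle\ge\zeta_0|(I-\mathbf P)g|_\nu^2, \tag{2.3}
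$$

where $\zeta_0>0$.

**Lemma 2.1.** *For every $k$, every microscopic $g$ and every $|I|\ge1$,*

$$
|Q(F,G)|_{k,1/\nu}\lesssim\sum_{i+l\le k}\big(|F|_i|G|_{l,\nu}+|F|_{i,\nu}|G|_l\big), \tag{2.4}
$$

$$
\langle\Xi^ILg,\Xi^Ig\rangle\ge\tfrac14\zeta_0|\Xi^Ig|_\nu^2-C|g|^2_{|I|-1,\nu}. \tag{2.5}
$$

*For $w$ near $w_0$, the operator $L_w$ is invertible on microscopic functions. Its inverse, and the $w$-derivatives of its inverse, are bounded from $|\cdot|_{k,1/\nu}$ to $|\cdot|_{k,\nu}$.*

*Proof.* For $k=0$, apply the Cauchy–Schwarz inequality to $\langle Q(F,G),H\rangle$ with respect to the measure $v_\phi\mu(p)\mu(p_*)\,d\mathbf n\,dp_*dp$. This measure is invariant under the exchange of pre- and post-collisional momenta, and $v_\phi\lesssim\nu(p)+\nu(p_*)$. This gives (2.4).

The fields $\Xi_i$ generate Lorentz boosts, and $p^0Q$ is Lorentz invariant. Therefore

$$\Xi_iQ(F,G)=Q(\Xi_iF,G)+Q(F,\Xi_iG)-c^{-2}v_iQ(F,G).$$

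Since $\Xi_iv_l=\delta_{il}-c^{-2}v_iv_l$, all the coefficients obtained by iterating are bounded. This gives (2.4) for all $k$. It also gives $|[\Xi^I,L]g|_{1/\nu}\lesssim|g|_{|I|-1,\nu}$. Integration by parts gives $|\mathbf P\Xi^Ig|_\nu\lesssim|g|$, so (2.5) follows from (2.3).

By (2.5), $L$ is coercive on microscopic functions for an inner product $\sum_{|I|\le k}\kappa_{|I|}\langle\Xi^I\cdot,\Xi^I\cdot\rangle$ with suitably decreasing weights. By (2.4), the same holds for $L_w$. The Lax–Milgram lemma gives the inverse. It applies because $\nu$ is bounded for each fixed $c$, and the resulting bound depends only on the coercivity constant. ∎

### 2.3. The macro–micro decomposition and the damping

Write $F=M[w]+g$ with $g$ microscopic, and put $X=(w-w_0,E,B)$. Define

$$\mathcal F=(E+c^{-1}v\times B)\cdot\nabla_p,\qquad \mathsf T=v\cdot\nabla_x-\mathcal F,\qquad \Pi_wG=G-M'[w]\int\psi G .$$

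Then (1.1) becomes

$$
\begin{aligned}
&\partial_tw+\partial_if^i(w)=S(w;E,B)+\mathcal G,\qquad \partial_tE=c\nabla\times B+J(w)+\textstyle\int vg,\qquad\partial_tB=-c\nabla\times E,\\
&\partial_tg+\mathcal S(X)+\Pi_w\mathsf Tg+\varepsilon^{-1}L_wg=\varepsilon^{-1}Q(g,g),
\end{aligned}\tag{2.6}
$$

where

$$\mathcal G=-\partial_i\int v_i\psi g-\Big(0,\ c^{-1}\int vg\times B,\ \int vg\cdot E\Big),\qquad \mathcal S(X)=\Pi_w\mathsf TM[w].$$

The term $\mathcal S(X)$ is linear in $(\nabla w,E,B)$, with coefficients smooth in $w$.

Give $X$ the norm whose square is $\eta''(w_0)[w-w_0,w-w_0]+|E|^2+|B|^2$. The linearization of (2.6) is

$$\partial_tX=\mathcal AX+\mathcal B^*g,\qquad \partial_tg+\mathcal BX+(I-\mathbf P)v\cdot\nabla g+\varepsilon^{-1}Lg=0 .$$

Here $\mathcal BX=(I-\mathbf P)\big[v\cdot\nabla M'[w_0](w-w_0)+E\cdot v\mu\big]$. The operator $\mathcal A$ is skew-adjoint. With tildes denoting linearized quantities, $\partial_tX=\mathcal AX$ reads

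$$
\begin{gathered}
\partial_t\tilde\rho=-\omega^2\operatorname{div}j,\qquad\partial_t\tilde{\mathcal H}=-(1+\mathcal H_0)\omega^2\operatorname{div}j,\qquad \partial_tj=-\nabla\tilde P-E,\\
\partial_tE=c\nabla\times B+\omega^2j,\qquad\partial_tB=-c\nabla\times E,
\end{gathered}\tag{2.7}
$$

where $\mathcal H_0=\int\mathsf e\mu$ and $\tilde P=\tilde\rho-\tilde\beta$. Using $v=p-c^{-2}v\mathsf e$ again, we find

$$
\begin{gathered}
\mathcal BX=\omega^2\partial_ij_l\,(I-\mathbf P)(v_ip_l\mu)-q\cdot(I-\mathbf P)(v\mathsf e\mu),\\
q=\big(1+c^{-2}(1+\mathcal H_0)\big)\nabla\tilde\beta+c^{-2}(\nabla\tilde P+E).
\end{gathered}\tag{2.8}
$$

Let $\mathcal V$ be the eight-dimensional space spanned by $(v_ip_l-\frac13\delta_{il}v\cdot p)\mu$ and $(I-\mathbf P)(v_i\mathsf e\mu)$. It is nondegenerate uniformly in $c$, because it is nondegenerate at $c=\infty$. On the Fourier side, therefore,

$$|\mathcal BX|_{k,\nu}\approx|\mathcal BX|_{1/\nu}\approx|\xi||j|+|q|.$$

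Let $\Theta(\pi,E)$ be the state $X$ associated with $(\pi,E)$ in (1.2), and let $\iota$ be the linearization of $\Theta$ at zero.

**Lemma 2.2.** *There are radial symbols $a_\parallel,a_\perp\ge0$ such that*

$$
|\xi|^2\lesssim a_\parallel\lesssim\langle\xi\rangle^2,\qquad a_\perp\lesssim1,\qquad|\partial^\alpha a_\bullet|\lesssim|\xi|^{-|\alpha|}a_\bullet\quad(\bullet=\parallel,\perp). \tag{2.9}
$$

*Let $a$ act as $a_\parallel$ on scalars and curl-free fields, and as $a_\perp$ on divergence-free fields. There is a multiplier $\mathcal Y$, with $\mathcal Y$, $\mathcal Y\mathcal A$ and $\mathcal A\mathcal Y$ admissible, such that for $X$ in the range of $\iota$*

$$
(\mathcal Y\mathcal A-\mathcal A\mathcal Y)X=aX-\mathcal B^*L^{-1}\mathcal BX,\qquad |\widehat{\mathcal BX}|_{k,\nu}+\langle\xi\rangle^{-1}|\widehat{\mathcal YX}|\lesssim|a^{1/2}\hat X|. \tag{2.10}
$$

*Moreover $\mathcal YX$ satisfies the constraints $\operatorname{div}E=-\tilde\rho$ and $\operatorname{div}B=0$.*

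*Proof.* By isotropy, $\mathcal A$ and $\mathcal D=\mathcal B^*L^{-1}\mathcal B\ge0$ preserve the longitudinal and transverse sectors. The eigenvalues of $\mathcal A$ on these sectors are $0,\pm i\Lambda$ and $0,\pm i\Lambda_c$, respectively. The spectral projections $\Pi_z$ are polynomials in $\mathcal A/\Lambda$ or $\mathcal A/\Lambda_c$, so they are admissible. The range of $\iota$ is the sum of the eigenspaces with $z\ne0$.

For $z\ne0$, isotropy shows that $\Pi_z\mathcal D\Pi_z$ is a scalar. By reality, this scalar is the same for $\pm z$. We define $a$ to be this scalar. Evaluating $\langle L^{-1}\mathcal BX,\mathcal BX\rangle$ on eigenvectors by means of (2.8) gives

$$a_\perp=\alpha_1|\xi|^2\Lambda_c^{-2}+\alpha_2,\qquad a_\parallel=\alpha_3|\xi|^2+(\alpha_4+\alpha_5|\xi|^2)^2\Lambda^{-2},$$

with bounded constants, $\alpha_1,\alpha_2\ge0$ and $\alpha_3\approx1$. This proves (2.9) and the bound on $\mathcal BX$.

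In each sector set

$$\mathcal Y=\sum_{z\ne0}\ \sum_{z'\ne z}(z'-z)^{-1}\Pi_{z'}\mathcal D\Pi_z .$$

The denominators are comparable to $\Lambda$ or $\Lambda_c$. This gives (2.10) and the admissibility statements. Finally, the two constraints annihilate the ranges of $\mathcal A$ and $\mathcal B^*$, and hence the range of $\mathcal Y$. ∎

## 3. Uniform-in-$c$ global solutions of the damped rEM system

For $\varepsilon\in[0,1]$ consider

$$
\partial_t\pi=-E-\nabla\mathcal H_\rho-\varepsilon a\pi,\qquad\partial_tE=c\nabla\times B+\mathcal H_\pi-\varepsilon aE, \tag{3.1}
$$

with $\rho$ and $B$ as in (1.2). Let $Z=(\rho-1,\pi)$, and let $(N_\rho,N_\pi)$ be the nonlinear part of $\mathcal H'$. Define

$$A=\mathbb P^\parallel(\pi-i\omega^{-2}\Lambda E),\qquad V=\mathbb P^\perp(\Lambda_c\pi-iE),\qquad W=\Lambda_c^{-1}V,\qquad U=(A,V).$$

Then

$$
\begin{aligned}
(\partial_t+i\Lambda+\varepsilon a_\parallel)A&=\mathcal N_A:=-\nabla N_\rho-i\omega^{-2}\Lambda\mathbb P^\parallel N_\pi,\\
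(\partial_t+i\Lambda_c+\varepsilon a_\perp)V&=\mathcal N_V:=-i\mathbb P^\perp N_\pi .
\end{aligned}\tag{3.2}
$$

The nonlinearity $\mathcal N=(\mathcal N_A,\mathcal N_V)$ depends on $V$ only through $W$. We also allow $c=\infty$ with $\varepsilon=0$, in which case $V=W=0$.

**Proposition 3.1.** *For every $k$ there are $N$ and $\delta_0$ such that, under (1.4) with $\delta\le\delta_0$, system (3.1) has a unique global solution. For admissible $n$ of order at most $k$, it satisfies*

$$
\sup_t\|(U,\partial_tU,\Lambda_cV)\|_{H^k}\lesssim\delta, \tag{3.3}
$$

$$
\sup_t\langle t\rangle^{1/2}\|n(D)U\|_{L^\infty}+\int_0^\infty\big(\|n(D)U\|_{L^\infty}+c\|n(D)W\|_{L^\infty}\big)dt\lesssim\delta, \tag{3.4}
$$

$$
\varepsilon\int_0^\infty\|a^{1/2}(U,\partial_tU)\|_{H^k}^2dt\lesssim\delta^2,\qquad \varepsilon\int_0^\infty\|a^{3/2}U\|_{H^k}dt\lesssim\delta. \tag{3.5}
$$

In this section we rescale so that $\omega=\mathsf h=1$. We may assume $c\ge2$. We write $\Lambda_d=\langle dD\rangle$, so that $\Lambda_1=\Lambda$.

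### 3.1. Linear and bilinear estimates

**Lemma 3.2.** *Let $\frac12<\theta<b\le1$ and $t>0$.*

*(i) For $K\ge1$, $\ \|e^{-it\Lambda}\Delta_{\le K}h\|_{L^\infty}\lesssim t^{-3/2}K^{5/2}\|h\|_{L^1}$.*

*(ii) For all $K$,*

$$\||x|e^{-it\Lambda}\Delta_Kh\|_{L^\infty}\lesssim t^{-1/2}\langle K\rangle^{3/2}\min(1,K)^{b-\theta}\sum_{|I|\le3}\|\langle x\rangle^b\Omega^Ih\|.$$

*(iii) If $u$ has frequencies comparable to $K$ and $(\partial_t+i\Lambda)u=F_1+F_2$ on a time interval, then*

$$\|u\|^2_{L^2L^\infty}\lesssim K\langle K\rangle^{5/4}\big(\|u\|^2_{L^\infty L^2}+\|u\|_{L^2L^2}\|F_1\|_{L^2L^2}+\|u\|_{L^\infty L^2}\|F_2\|_{L^1L^2}\big).$$

*Proof.* By stationary phase, the kernel of $e^{-it\Lambda}\Delta_K$ is bounded by $K^3\langle K^2t\rangle^{-3/2}$ for $K\le1$, and by $K^3\langle Kt\rangle^{-1}\langle t/K\rangle^{-1/2}$ for $K\ge1$. Part (i) is the corresponding standard dispersive estimate.

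The time integral of this kernel bound is $O(K\langle K\rangle^{5/4})$. By $TT^*$ and Duhamel's formula, on any interval $I$,

$$\|u\|_{L^2(I)L^\infty}^2\lesssim K\langle K\rangle^{5/4}\big(\inf_I\|u\|^2+\|F_1+F_2\|^2_{L^1(I)L^2}\big).$$

Let $M=\|u\|_{L^\infty L^2}$. Cut the time interval into pieces of length $\ell$. Then add at most $\|F_2\|_{L^1L^2}/M$ further points, so that $\|F_2\|_{L^1(I)L^2}\le M$ on every piece. Bound $\inf_I\|u\|^2$ by its average on pieces of length $\ell$, and by $M^2$ on the others. Summing and optimizing in $\ell$ gives (iii).

For (ii), let $H=\widehat{\Delta_Kh}$. Use polar coordinates $\xi=s\mathbf n$ with axis $x$, and integrate by parts once in the polar angle. This bounds $|x||e^{-it\Lambda}\Delta_Kh|$ by

$$\sup_{\mathbf n,y}\sum_{|I|\le1}\Big|\int_0^\infty e^{-it\langle s\rangle+isy}\,s\,\Omega^IH(s\mathbf n)\,ds\Big| .$$

The second derivative of $\langle s\rangle$ is $\langle s\rangle^{-3}$. By van der Corput's lemma and the embedding $H^\theta(\mathbb R)\subset\widehat{L^1}$, each integral is at most

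$$Ct^{-1/2}\langle K\rangle^{3/2}\|1_{s>0}\,s\,\Omega^IH(s\mathbf n)\|_{H^\theta_s}.$$

The map $H\mapsto1_{s>0}sH(s\mathbf n)$ is bounded from $H^\theta(\mathbb R^3)$ to $H^\theta(\mathbb R;L^2(\mathbb S^2))$. This is clear for $\theta=0,1$, and follows in general by interpolation. Two more rotations control the supremum in $\mathbf n$. Finally, for $K\le1$, the inequalities of Hardy and Hölder give $\|\langle x\rangle^\theta\Delta_Kh\|\lesssim K^{b-\theta}\|\langle x\rangle^bh\|$. ∎

**Lemma 3.3.** *There is an absolute $\gamma_0>0$ such that the following holds. Let $T\ge1$, $\varrho=T^{\gamma_0}$ and $I\subset[T,2T]$ an interval. Let $d_0,d_1,d_2\in\{1,c\}$ be not all equal to $c$, with $d_1,d_2\le\varrho$. For $i=1,2$, suppose that $\hat h_i(t)$ is supported in $|\xi|\lesssim\varrho$, and that*

$$|\partial_\xi^\alpha\hat h_i|\lesssim_\alpha\varrho^{|\alpha|+2},\qquad\|\partial_th_i\|_{L^1(I)L^2}\lesssim1 .$$

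*Then, for any signs $\sigma_1,\sigma_2$,*

$$\Big\|\int_Ie^{it\Lambda_{d_0}}\big(e^{-i\sigma_1t\Lambda_{d_1}}h_1\cdot e^{-i\sigma_2t\Lambda_{d_2}}h_2\big)dt\Big\|\lesssim T^{-0.55}.$$

*Proof.* We may assume that $T$ is large. The phase is

$$\Phi=\Lambda_{d_0}(\xi)-\sigma_1\Lambda_{d_1}(\xi-\eta)-\sigma_2\Lambda_{d_2}(\eta).$$

Put $\theta=T^{-1/4}$ and $\lambda=T^{-0.49}$. Below, $C$ does not depend on $\gamma_0$.

*The region $|\Phi|\gtrsim\theta$.* Insert $1-\chi(\Phi/\theta)$ and integrate by parts in $t$. As in [3], write

$$\frac{1-\chi(\Phi/\theta)}{\Phi}=\int e^{i\tau\Phi}\mathsf K(\theta\tau)\,d\tau,$$

where $\mathsf K$ is bounded and rapidly decreasing. The resulting terms are products of free waves at time $t+\tau$. For $|\tau|\le T/2$, we put a factor without $\partial_t$ in $L^\infty$, using Lemma 3.2(i). Larger $\tau$ contribute $O(T^{-1})$. The total is $O(\varrho^C\theta^{-1}T^{-3/2}+T^{-1})$.

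*The region $|\Phi|\lesssim\theta$, $|\nabla_\eta\Phi|\gtrsim\lambda$.* Each integration by parts in $\eta$ gains $\varrho^C/(T\lambda^2)=\varrho^CT^{-0.02}$. Hence this region contributes $O(T^{-1})$.

*The remaining region.* We use the inequality $\Lambda(\zeta)+\Lambda(\zeta')-\Lambda(\zeta+\zeta')\gtrsim1/\varrho$, valid for $|\zeta|,|\zeta'|\lesssim\varrho$. Together with $\Lambda_c\ge\Lambda$, it gives $|\Phi|\gtrsim1/\varrho$ in three cases:

- both signs are negative;
- both signs are positive and $d_0=1$;
- the signs differ, and the positive input has speed one.

Next suppose that $\sigma_1=1$, $\sigma_2=-1$ and $d_1=c$. Then $|\Phi|\lesssim\theta$ forces $\Lambda_c(\xi-\eta)\ge\Lambda_{d_2}(\eta)+\frac12$. Since $|\nabla\Lambda_d|=d(1-\Lambda_d^{-2})^{1/2}$, we get $|\nabla_\eta\Phi|\gtrsim\varrho^{-C}$. In all these cases the region is empty.

Up to symmetry, the only case left is $\sigma_1=\sigma_2=1$, $d_0=c$, $d_1=1$. The function $\eta\mapsto\Lambda(\xi-\eta)+\Lambda_{d_2}(\eta)$ is convex, with Hessian $\gtrsim\varrho^{-3}$ for $|\eta|\lesssim\varrho$. So, for each $\xi$, the variable $\eta$ lies in a set of diameter $O(\varrho^3\lambda)$.

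The minimum $\Psi(\xi)$ of this function is radial, $1$-Lipschitz and at least $2$, and it is attained on the segment $[0,\xi]$. By convexity, $|\Lambda_c(\xi)-\Psi(\xi)|\lesssim\theta+\varrho\lambda$ in the region. Where $\Lambda_c\ge1.9$, the radial derivative of $\Lambda_c-\Psi$ is at least $\frac12$. So $\xi$ lies in a set of measure $O(\varrho^C\theta)$.

This region therefore contributes $O(\varrho^CT\lambda^3\theta^{1/2})=O(\varrho^CT^{-0.595})$. Taking $\gamma_0$ small completes the proof. ∎

**Lemma 3.4.** *Let $Z$ be small in $W^{1,\infty}$. Suppose that $(\dot\pi,\dot E)$ solves the linearization of (3.1) at $Z$, with sources $(F_\pi,F_E)$. Put $\dot Z=(-\operatorname{div}\dot E,\dot\pi)$, $\dot B=c\nabla\times\dot\pi$, and*

$$\mathfrak e=\int\mathcal H''(Z)[\dot Z,\dot Z]+|\dot E|^2+|\dot B|^2 .$$

*Then*

$$\mathfrak e'\lesssim(\|\partial_tZ\|_{L^\infty}+\|Z\|_{W^{1,\infty}})\,\mathfrak e+\|(F_\pi,c\nabla\times F_\pi,F_E,\operatorname{div}F_E)\|\,\mathfrak e^{1/2}.$$

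*Proof.* Let $(Y_\rho,Y_\pi)=\mathcal H''(Z)\dot Z$. Apart from the damping and the sources, the equations are

$$\partial_t\dot\rho=-\operatorname{div}Y_\pi,\quad \partial_t\dot\pi=-\dot E-\nabla Y_\rho,\quad \partial_t\dot E=c\nabla\times\dot B+Y_\pi,\quad\partial_t\dot B=-c\nabla\times\dot E .$$

Their contributions to $\mathfrak e'$ cancel. The damping contributes at most

$$-2\varepsilon\|a^{1/2}\dot Z\|^2+C\varepsilon\|Z\|_{W^{1,\infty}}\|\dot Z\|_{H^1}^2 .$$

By (2.9) and $\|\nabla\times\dot\pi\|\le\|\dot B\|$, we have $\|\dot Z\|_{H^1}^2\lesssim\|a^{1/2}\dot Z\|^2+\mathfrak e$. The lemma follows. ∎

### 3.2. Proof of Proposition 3.1

Let $\gamma=\gamma_0/100$, $\kappa=\gamma/10$, $\vartheta=\kappa/100$, $b=\frac12+\kappa$ and $b'=b-\vartheta$. All multipliers below have order at most $k+20$, and $N$ is chosen large in terms of $k$ and $\vartheta$.

Local existence follows from Lemma 3.4 by the usual regularization. On $[0,T_*]$, put $I_T=[T,2T]\cap[0,T_*]$ for $T=1,2,4,\dots$. Assume that

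$$
\sup_t\big\{\|U\|_{\Gamma,N}+\|\langle x\rangle^be^{it\Lambda}A\|+\|\langle x/c\rangle^be^{it\Lambda_c}V\|\big\}+\sup_TT^{\frac12+\frac\kappa8}\|U\|_{L^2(I_T)L^\infty}\le\delta_1. \tag{3.6}
$$

We shall improve $\delta_1$ to a constant multiple of $\delta_2:=\delta+\delta_1^{3/2}$.

*Step 1. Consequences of (3.6).* Let $u$ be one of $n(D)A$, $n(D)V$, $n(D)W$. Let $d$ be its speed, which is $1$ in the first case and $c$ in the other two. Let $f=e^{it\Lambda_d}u$ be its profile.

We interpolate with the bound on $\|U\|_{\Gamma,N}$, on each dyadic annulus in $x/d$ and on each frequency shell. This gives

$$
\sum_{|I|\le3}\|\langle x/d\rangle^{b'}\Omega^If\|_{H^2}\lesssim\delta_1,\qquad \|u\|_{L^2(I_T)L^\infty}\lesssim\delta_1T^{-\frac12-\frac\kappa8+\vartheta}. \tag{3.7}
$$

The second bound also holds for $\Gamma Z$, because $\|\Gamma h\|^2_{L^\infty}\lesssim\|h\|_{L^\infty}\|\Gamma^2h\|_{L^\infty}$ along the flow of $\Gamma$. In particular, these $L^\infty$ norms have time integral $O(\delta_1)$.

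We apply Lemma 3.2 in the variable $y=x/d$, in which $\Lambda_d$ becomes $\Lambda$. From now on $K$ denotes the $y$-frequency. Since $\|\cdot\|_{L^2_y}=d^{-3/2}\|\cdot\|_{L^2_x}$, an estimate that loses $\langle K\rangle^{3/2}$ produces the factor

$$m_K=d^{-3/2}\langle K\rangle^{3/2}\langle K/d\rangle^{-2},\qquad \sum_{K\ge1}m_K\lesssim1,\qquad\sum_{K\ge1}m_K/K\lesssim d^{-1}.$$

For $u=n(D)W$ there is an extra factor $\langle K\rangle^{-1}$. Thus all such estimates are uniform in $c$, and for $W$ they gain $c^{-1}$.

For $u=n(D)A$ or $u=n(D)W$, we claim that

$$
\||x|u\|_{L^\infty}\lesssim\delta_1t^{-1/2}, \tag{3.8}
$$

and that on $I_T$

$$
\nabla u=u^\flat+u^\sharp,\qquad\|u^\flat\|_{L^\infty}\lesssim\delta_1T^{-3/2},\qquad\|u^\sharp\|\lesssim\delta_1T^{-b'}. \tag{3.9}
$$

The bound (3.8) follows from Lemma 3.2(ii), since the gain $c^{-1}$ compensates for $|x|=c|y|$. For (3.9), use the identity

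$$
t(\nabla\Lambda)(D_y)\,e^{-it\Lambda}h=ye^{-it\Lambda}h-e^{-it\Lambda}(yh). \tag{3.10}
$$

We have $\nabla_xu=i(\nabla\Lambda)(D_y)e^{-it\Lambda}h$ with $h=d^{-1}\Lambda_df$, and $h$ satisfies the first bound in (3.7). Apply (3.10) to $\chi(y/T)h$, and set $u^\flat=it^{-1}ye^{-it\Lambda}(\chi(y/T)h)$. Lemma 3.2(ii) bounds $u^\flat$, and (3.7) bounds the other terms in $L^2$.

*Step 2. Energy.* The fields $\Gamma$ commute with the linear operators in (3.1), and $\mathcal H'$ is equivariant under rotations. Hence

$$\Gamma^I\mathcal H'(Z)=\mathcal H''(Z)\Gamma^IZ+R_I,$$

where each term of $R_I$ has at least two differentiated factors. The Gagliardo–Nirenberg inequalities hold for the divergence-free fields $\Gamma$, by the usual integration by parts. For $|I|\le N$ they give

$$\|R_I\|_{H^1}\lesssim\|(Z,\Gamma Z)\|_{L^\infty}\|Z\|_{\Gamma,N}.$$

The sources in Lemma 3.4 are $F_\pi=-\nabla R_{I,\rho}$, which is curl-free, and $F_E=R_{I,\pi}$. Together with (3.7), that lemma gives $\|U\|_{\Gamma,N}\lesssim\delta_2$.

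*Step 3. The nonlinearity.* By isotropy, the quadratic part of $N_\pi$ is a multiple of $(\rho-1)\pi=-\pi\operatorname{div}\mathbb P^\parallel E$. The term $N_\rho$ appears under a gradient. Write $\Lambda=\Lambda^{-1}(1-\Delta)$ and use Leibniz's rule. Then the quadratic part of $\mathcal N$ is a sum of terms

$$n_0(D)(u_1\nabla u_2).$$

Here $n_0$ has order zero, and each $u_i$ is a component of $n(D)A$, of $n(D)W$, or of a complex conjugate. In $\mathcal N_V$, the factor $u_2$ always comes from $A$.

By (3.7)–(3.9),

$$
\|u_1u_2^\sharp\|_{L^1(I_T)L^2}+T^{-1}\||x|u_1u_2^\sharp\|_{L^1(I_T)L^2}\lesssim\delta_1^2T^{-b-\kappa/10}, \tag{3.11}
$$

$$
\|u_1u_2^\flat\|_{L^1(I_T)L^2}+T^{-1}\||x|u_1u_2^\flat\|_{L^1(I_T)L^2}\lesssim\delta_1^2T^{-1/2}. \tag{3.12}
$$

The cubic and higher terms satisfy (3.11), because two of their factors can be put in $L^2L^\infty$, or one in $L^2L^\infty$ and one estimated by (3.8). The same reasoning applies to derivatives, so

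$$\|\mathcal N\|_{L^1(I_T)H^{k+10}}\lesssim\delta_1^2T^{-1/2}.$$

Now use Duhamel's formula from time $T/2$. The multiplier $\tau ae^{-\tau a}$ is admissible of order zero, and $\|\varepsilon ae^{-\varepsilon\tau a}\|_{H^2\to L^2}\lesssim\langle\tau\rangle^{-1}$. Hence, for multipliers of order at most $k+5$, the profiles satisfy on $I_T$

$$
\partial_tf=F_1+F_2,\quad\|\langle x/d\rangle^{b'}F_1\|_{H^2}\lesssim\delta_1T^{-1},\quad\|F_2\|_{L^1(I_T)H^2}\lesssim\delta_1^2T^{-1/2}\log(2T). \tag{3.13}
$$

Here $F_1$ is the contribution of $f(T/2)$.

*Step 4. The weighted norms.* Let $d_0$ be the speed of the output. For $t\in I_T$ and a source $H$, set

$$\mathcal I[H]=\int_T^te^{-\varepsilon(t-s)a+is\Lambda_{d_0}}n_0(D)H(s)\,ds .$$

For $0\le\theta\le1$,

$$\|\langle x/d_0\rangle^\theta\mathcal I[H]\|\lesssim\|(T+|x|)^\theta H\|_{L^1(I_T)L^2}.$$

For $\theta=1$ this follows by differentiating in $\xi$ and using Hardy's inequality. The other values follow by interpolation. So the terms satisfying (3.11) contribute $O(\delta_1^2T^{-\kappa/10})$ to the weighted norm.

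For the remaining terms, we claim that

$$
\|\mathcal I[u_1u_2^\flat]\|\lesssim\delta_1^2T^{-1/2-\gamma}. \tag{3.14}
$$

For $u=n(D)A$ or $n(D)W$, and $R\ge1$, define $u^R=e^{-it\Lambda}\Delta_{\le R}(\chi(y/R)f)$ in the $y$ variable. We have $\|\Lambda_df\|\lesssim\delta_1$. Hence (3.7) and Lemma 3.2(i) give

$$\|u-u^R\|_{L^2_x}\lesssim\delta_1R^{-1/2},\qquad\|u^R\|_{L^\infty}\lesssim\delta_1d^{-3/2}R^4T^{-3/2}.$$

Take $R_1=T^{\gamma_0/40}$ and $R_2=R_1^{10}$, and write

$$u_1u_2^\flat=(u_1-u_1^{R_1})u_2^\flat+u_1^{R_1}\big(\nabla u_2-(\nabla u_2)^{R_2}-u_2^\sharp\big)+u_1^{R_1}(\nabla u_2)^{R_2}.$$

The first two terms are $O(\delta_1^2T^{-1/2}R_1^{-1/2})$ in $L^1(I_T)L^2$. So is the third if one of its factors has speed $d\ge R_2^3$, as we see by putting that factor in $L^\infty$.

Otherwise Lemma 3.3 applies to the third term, with $\varrho=R_2^4$, by (3.13). It gives the bound $\delta_1^2T^{-0.55}$ for the integral without damping, on every subinterval of $I_T$. Integrating the damping factor by parts in $s$ costs only $\log(2T)$. Indeed $\|\varepsilon ae^{-\varepsilon\tau a}\|_{L^2\to L^2}\le1/\tau$, and subintervals shorter than $T^{-1}$ are estimated trivially. This proves (3.14).

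Interpolating between (3.14) and the case $\theta=1$ of (3.12) gives

$$\|\langle x/d_0\rangle^b\mathcal I[u_1u_2^\flat]\|\lesssim\delta_1^2T^{\kappa-(1-b)\gamma}\le\delta_1^2T^{-\kappa}.$$

The interval $[0,1]$ contributes $O(\delta_1^2)$, by (3.8). The operators $e^{-\tau a}$ are uniformly bounded on the weighted spaces. Summing over $T$ bounds both weighted norms in (3.6) by $C\delta_2$.

Consequently the first bound in (3.7), and the bound on $F_1$ in (3.13), hold with $\delta_2$ in place of $\delta_1$.

*Step 5. Decay.* Let $u$ be as in Step 1, with $n$ of order at most $k$. By the inequalities of Bernstein and Hardy, the frequencies $K\le T^{-1/2}$ contribute $O(\delta_2d^{-3/2}T^{-3/4-b'/2})$ to $\|u\|_{L^\infty}$.

For $K\ge T^{-1/2}$, put $R=TK/\langle K\rangle$ and $\chi_R=\chi(y/R)$. Note that $R\gtrsim1/K$. At frequency $K$, the kernel of $\nabla\Lambda/|\nabla\Lambda|^2$ has $L^1$ norm $O(T/R)$. So (3.10) gives

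$$\|\Delta_Ku\|_{L^\infty}\lesssim R^{-1}\||y|e^{-it\Lambda}\Delta_K(\chi_Rf)\|_{L^\infty}+\|e^{-it\Lambda}\mathcal Tf\|_{L^\infty},$$

where

$$\mathcal Tf=\big(R^{-1}y\Delta_K(\chi_Rf),\ \Delta_K((1-\chi_R)f)\big).$$

Using Hardy's inequality for the commutator $[y,\Delta_K]$, we find

$$\|\mathcal Tf\|\lesssim\min\{\|f\|,\ R^{-b'}\|\langle y\rangle^{b'}f\|\}.$$

Apply Lemma 3.2(ii) to the first term, with $\theta=\frac12+\frac\kappa4$. Apply Lemma 3.2(iii) and (3.13) to the second. With $K_-=\min(1,K)$, we obtain

$$\|\Delta_Ku\|_{L^2(I_T)L^\infty}\lesssim\delta_2m_K\Big\{R^{-1}K_-^{b'-\theta}+K_-^{1/2}\big(R^{-b'}+R^{-b'/2}T^{-1/4}\big)\log(2T)\Big\}.$$

Since $R\approx TK_-$ and $K_-\ge T^{-1/2}$, the braces are $O(T^{-1/2-\kappa/5})$. Summing in $K$ gives

$$\|u\|_{L^2(I_T)L^\infty}\lesssim\delta_2T^{-1/2-\kappa/8},$$

with an extra factor $c^{-1}$ for $W$. Using Bernstein's inequality in place of Lemma 3.2(iii) gives $\|u\|_{L^\infty}\lesssim\delta_2T^{-1/2}$.

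Choosing $\delta_1$ to be a large multiple of $\delta$ closes the bootstrap. This proves global existence and (3.4).

*Step 6. Time derivatives and dissipation.* Equations (3.1) express $\partial_tZ$ without any factor of $c$, so $\|\partial_tZ\|_{H^{k+5}}\lesssim\delta$. By (3.7), both $\mathcal N$ and $\partial_t\mathcal N$ are therefore $O(\delta^2)$ in $L^1H^{k+3}$. By (1.4), $\|\partial_tU(0)\|_{H^k}\lesssim\delta$.

Now (3.3) and (3.5) follow from Duhamel's formula for $U$ and $\partial_tU$, and from

$$\varepsilon\int_0^\infty\|a^{1/2}e^{-\varepsilon ta}h\|^2dt\le\|h\|^2,\qquad\varepsilon\int_0^\infty\|a^{3/2}e^{-\varepsilon ta}h\|\,dt\lesssim\|h\|_{H^3}.\qquad∎$$

## 4. The Newtonian limit of the damped system for all time

We undo the rescaling of Section 3. From now on $k$ is a large absolute integer.

**Proposition 4.1.** *The solution of (3.1) satisfies*

$$
\sup_{t\ge0}\|(\rho-\bar\rho,\pi-\bar\pi,E-\bar E,B)\|_{L^\infty}\lesssim\delta(\varepsilon+c^{-1}), \tag{4.1}
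$$

$$
\sup_{t\ge0}\|(\rho-\rho^c,\pi-\pi^c,E-E^c,B-B^c)\|_{L^\infty}\lesssim\delta\varepsilon^{1/3}. \tag{4.2}
$$

*Proof.* Apply Lemma 3.4 to derivatives of the difference between the damped and undamped solutions, treating the damping as a source. The coefficients are integrable in time by (3.4). So the difference is $O(\delta\varepsilon t)$ in $H^{k-3}$. By (3.4) it is also $O(\delta\langle t\rangle^{-1/2})$ in $L^\infty$. This gives (4.2).

Let $\epsilon=\varepsilon+c^{-1}$. Bars will denote the objects associated with EP, and $D=A-\bar A$.

By (3.3), $\|\nabla V\|_{H^{k-1}}\lesssim\delta/c$. So $V$ and $W$ are $O(\delta/c)$ in $W^{1,8}$. It remains to bound $D$ in the same space.

By (3.4), deleting $W$ from $\mathcal N_A$ causes an error $O(\delta/c)$ in $L^1H^{k-1}$. Moreover $\mathcal H$ and $\Lambda$ differ from their limits by $O(c^{-2})$. Applying Lemma 3.4 for EP to the difference of the longitudinal parts gives

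$$
\|D\|_{H^{k-5}}\lesssim\delta\epsilon\langle t\rangle. \tag{4.3}
$$

The phases $\Lambda(\xi)\pm\Lambda(\xi-\eta)\pm\Lambda(\eta)$ are bounded below in modulus by a multiple of $(\langle\xi-\eta\rangle\langle\eta\rangle)^{-1}$. Dividing the quadratic symbols by these phases defines a normal form $\mathsf B$. After extracting admissible multipliers of some absolute order $\ell$, its symbols have integrable Fourier transforms. So $\mathsf B$ obeys Hölder's inequality for exponents in $(1,\infty)$, with a loss of $\ell$ derivatives.

The function $H=A+\mathsf B(A,A)$ solves

$$(\partial_t+i\Lambda+\varepsilon a_\parallel)H=\mathsf C(A)+F,$$

where $\mathsf C$ is at least cubic. The source $F$ collects the terms that contain $W$, and the quadratic terms that contain $\varepsilon a$. By (3.3)–(3.4), $\|F\|_{L^1H^{k/2}}\lesssim\delta\epsilon$. The operators $\mathsf B$ and $\mathsf C$ differ from $\bar{\mathsf B}$ and $\bar{\mathsf C}$ by $O(c^{-2})$.

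Let $\mathsf S(t)=e^{-t(i\Lambda+\varepsilon a_\parallel)}$ and $\bar{\mathsf S}(t)=e^{-it\bar\Lambda}$. The $L^{8/7}\to L^8$ dispersive estimate, and the boundedness of $e^{-\tau a}$ on $L^8$, give

$$
\|\mathsf S(t)h\|_{L^8}\lesssim\langle t\rangle^{-9/8}\|h\|_{W^{3,8/7}},\qquad\|(\mathsf S-\bar{\mathsf S})(t)h\|_{L^8}\lesssim\epsilon\langle t\rangle^{-1/8}\|h\|_{W^{6,8/7}} .
$$

The second bound follows from the first by differentiating in the parameters $\varepsilon,\omega,\mathsf h$.

Fix an absolute $l$, large compared with $\ell$ and small compared with $k$, and let $\mathsf Y=W^{l,8}$. In each product below, at most one factor carries more than $l$ derivatives. Hence

$$\|\bar{\mathsf C}(\bar A)\|_{W^{l+6,8/7}}\lesssim\delta^2\|\bar A\|_{\mathsf Y},\qquad\|\bar{\mathsf B}(\bar A,\bar A)\|_{\mathsf Y}\lesssim\delta\|\bar A\|_{\mathsf Y}.$$

The weight in (1.4) gives $\|\bar H(0)\|_{W^{l+6,8/7}}\lesssim\delta$. Duhamel's formula then yields $\|\bar A\|_{\mathsf Y}\lesssim\delta\langle t\rangle^{-9/8}$.

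For the difference, substitute $A=\bar A+D$. Each term contains either a factor $D$ with few derivatives, or one factor $D$ with many derivatives and a factor $\bar A$ with few. Therefore, by (4.3),

$$
\begin{aligned}
\|\mathsf C(A)-\bar{\mathsf C}(\bar A)\|_{W^{l+3,8/7}}+\|\mathsf B(A,A)-\bar{\mathsf B}(\bar A,\bar A)\|_{\mathsf Y}
&\lesssim\delta\|D\|_{\mathsf Y}+\|D\|_{H^{k-5}}\|\bar A\|_{\mathsf Y}+\delta c^{-2}\\
&\lesssim\delta\|D\|_{\mathsf Y}+\delta\epsilon .
\end{aligned}
$$

Also $\|H(0)-\bar H(0)\|_{H^{l+2}}\lesssim\delta\epsilon$. Subtracting the two Duhamel formulas, we get

$$\|D(t)\|_{\mathsf Y}\lesssim\delta\epsilon+\delta\sup_{s\le t}\|D(s)\|_{\mathsf Y}+\epsilon\delta^3\int_0^t\langle t-s\rangle^{-1/8}\langle s\rangle^{-9/8}ds .$$

Thus $\|D\|_{\mathsf Y}\lesssim\delta\epsilon$, and (4.1) follows from $W^{1,8}\subset L^\infty$. ∎

## 5. Construction of the approximate solution

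Let $\varepsilon\in(0,1]$, let $(\pi,E)$ solve (3.1), and write $\Theta=\Theta(\pi,E)$ and $X_\ell=\iota(\pi,E)$. Define

$$X^a=(w^a-w_0,E^a,B^a)=\Theta+\varepsilon\mathcal YX_\ell,\qquad g^a=-\varepsilon L_{w^a}^{-1}\mathcal S(\Theta).$$

Let $R_1$ and $R_2$ be the residuals, that is, left side minus right side, obtained by inserting $(X^a,g^a)$ in the two lines of (2.6). The residual $R_2$ is microscopic. Put

$$\varphi(t)=\|X^a\|_{W^{7,\infty}}+\|\partial_tw^a\|_{W^{6,\infty}}+\varepsilon^{-1}\sum_{|\alpha|\le7}\sup_x|\partial^\alpha g^a|_{7,\nu}.$$

**Proposition 5.1.** *The state $X^a$ satisfies the constraints in (1.1), and*

$$\|\varphi\|_{L^1\cap L^\infty}\lesssim\delta,\qquad\sup_t\big(\|X^a-\Theta\|_{H^6}+|||g^a|||_{6,\nu}\big)\lesssim\varepsilon\delta,$$

$$\|R_1\|_{L^1H^5\cap L^\infty H^5}\lesssim\varepsilon\delta,\qquad\int_0^\infty|||R_2|||_{5,1/\nu}^2dt\lesssim\varepsilon\delta^2 .$$

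*Proof.* The constraints and the first line follow from Lemmas 2.1 and 2.2 and Proposition 3.1.

Write $O_2$ for a term that is at least quadratic in admissible multipliers of $U$ and $\partial_tU$, and has at least one factor from $U$. By (3.3)–(3.4), such a term is $O(\delta^2)$ in $L^1_t\cap L^\infty_t$, with values in any of the Sobolev spaces used here.

By Section 2.1, the residual of $\Theta$ in the Euler–Maxwell equations is $-\varepsilon aX_\ell+\varepsilon O_2$. We also have

$$\partial_tX_\ell=\mathcal AX_\ell-\varepsilon aX_\ell+O_2,\qquad g^a=-\varepsilon L^{-1}\mathcal BX_\ell+\varepsilon O_2,\qquad\partial_tg^a=-\varepsilon L^{-1}\mathcal B\partial_tX_\ell+\varepsilon O_2 .$$

No factor of $c$ enters the first identity, because the nonlinear term in the equation for $\pi$ is a gradient. By (2.10),

$$R_1=\varepsilon(\mathcal Y\mathcal A-\mathcal A\mathcal Y-a+\mathcal D)X_\ell-\varepsilon^2\mathcal YaX_\ell+\varepsilon O_2=-\varepsilon^2\mathcal YaX_\ell+\varepsilon O_2 .$$

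Since $\|\mathcal YaX_\ell\|_{H^5}\lesssim\|a^{3/2}U\|_{H^6}$, the bound on $R_1$ follows from (3.5).

Next,

$$R_2=\partial_tg^a+\Pi_{w^a}\mathsf T^ag^a-\varepsilon^{-1}Q(g^a,g^a)+\mathcal S(X^a)-\mathcal S(\Theta),$$

where $\mathsf T^a$ contains the fields $E^a,B^a$. The last difference equals $\varepsilon\mathcal B\mathcal YX_\ell+\varepsilon O_2$. By (2.10) and $|v|\lesssim\nu$, up to terms $\varepsilon O_2$,

$$|||R_2|||_{5,1/\nu}\lesssim\varepsilon\|a^{1/2}(U,\partial_tU)\|_{H^8}.$$

Now use (3.5). ∎

## 6. Uniform estimates for the remainder

Let $(X,g)$ solve (2.6) on $[0,T_*]$, and put

$$X^r=X-X^a=(m,E^r,B^r),\qquad m=(\rho^r,j^r,\mathcal H^r),\qquad r=g-g^a .$$

We separate the light waves from the rest by setting

$$j_f=\Lambda_c^{-2}(\omega^2\mathbb P^\perp j^r+c\nabla\times B^r),\qquad\mathcal W=j_f-i\Lambda_c^{-1}\mathbb P^\perp E^r,\qquad m_s=m-(0,j_f,0).$$

Thus $|\hat{\mathcal W}|\lesssim\Lambda_c^{-1}|\hat X^r|$. The scalar components of $m$ belong entirely to $m_s$.

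Let $\|\cdot\|_*$ be the norm $|||\cdot|||_5$ with the terms $|\alpha|=5$ omitted. Define

$$\mathcal E=\|X^r\|_{H^4}^2+\|r\|_*^2+\varepsilon^2\|\nabla(X^r,r)\|_{H^4}^2,$$

$$
\begin{aligned}
\mathsf n={}&\varepsilon^{-1}\|r\|_{*,\nu}+\|\nabla r\|_{H^4,\nu}+\|(\nabla m_s,\rho^r)\|_{H^4}+c^{-1}\|\nabla\mathcal W\|_{H^4}\\
&+\sum_{K}\langle K\rangle^4\|\Delta_K\mathcal W\|_{L^\infty}+\varphi\mathcal E^{1/2}.
\end{aligned}
$$

**Proposition 6.1.** *Let $\delta\le\delta_1\ll1$. Suppose that $\mathcal E(0)\lesssim\varepsilon^2\delta^2$, and that*

$$
\sup_{t\le T_*}\mathcal E+\varepsilon\int_0^{T_*}\mathsf n^2dt\le\varepsilon^2\delta_1^2 . \tag{6.1}
$$

*Then the left side of (6.1) is $O(\mathsf Q)$, where $\mathsf Q=\varepsilon^2(\delta\delta_1+\delta_1^3)$.*

The rest of this section proves the proposition.

### 6.1. Basic inequalities

Put $\mathsf s=\delta_1\mathsf n+\varphi\mathcal E^{1/2}$. We call a term *negligible* if its time integral is $O(\mathsf Q)$. By (6.1) and Proposition 5.1, the following terms are negligible:

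$$\delta_1\varepsilon\mathsf n^2,\qquad\mathsf n^2\mathcal E^{1/2},\qquad\varphi\mathcal E,\qquad\varepsilon\mathsf{n}\mathsf s,\qquad\|R_1\|_{H^5}\mathcal E^{1/2},\qquad\varepsilon\mathsf n|||R_2|||_{5,1/\nu}.$$

We have $j_f=O(\mathsf n)$ in $W^{4,\infty}$, and $\nabla m_s=O(\mathsf n)$ in $H^4$. Sobolev's inequality therefore gives, for $l\in\{4,5\}$, $|\alpha|\le4$ and $|\alpha|+|\alpha'|\le l$,

$$
\|m\|_{W^{2,\infty}}\lesssim\mathsf n,\qquad\|\partial^\alpha m\,\partial^{\alpha'}h\|\lesssim\mathsf n\|h\|_{H^l}. \tag{6.2}
$$

The light waves satisfy $\|\nabla j_f\|_{H^4}\lesssim\min\{c\mathsf n,\ c^{-1}\mathcal E^{1/2}\}$. It follows that

$$
\|\nabla m\|_{H^3}\lesssim c\mathsf n,\qquad\|\nabla m\|_{H^3}^2+\|\nabla j_f\|_{H^4}^2\lesssim\mathsf n\mathcal E^{1/2},\qquad\|m\|_{H^5}\lesssim\mathsf n+\mathcal E^{1/2}. \tag{6.3}
$$

Since $\operatorname{div}E^r=-\rho^r$ and $\mathbb P^\perp E^r=-\Lambda_c\operatorname{Im}\mathcal W$, we also have

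$$
\|E^r\|_{W^{3,\infty}}\lesssim c\mathsf n,\qquad\|X^r\|_{H^5}\lesssim\delta_1. \tag{6.4}
$$

The remainder satisfies

$$
\partial_tX^r=\mathcal AX^r+\mathcal B^*r+\mathsf g-R_1,\qquad\partial_tr+\mathcal BX^r+\Pi_w\mathsf Tr+\varepsilon^{-1}Lr=\mathsf k-R_2. \tag{6.5}
$$

Here $\mathsf g$ is the difference of the nonlinear terms in the first line of (2.6), and

$$
\begin{aligned}
\mathsf k={}&-[\mathcal S(X)-\mathcal S(X^a)-\mathcal BX^r]-[\Pi_w\mathsf T-\Pi_{w^a}\mathsf T^a]g^a\\
&+\varepsilon^{-1}\big[Q(2M[w]-2\mu+2g^a+r,\ r)+2Q(M[w]-M[w^a],\ g^a)\big].
\end{aligned}
$$

By (2.1), the $E$-component $\mathsf g_E$ carries a factor $c^{-2}$ and contains no derivatives. From (6.2)–(6.4) and (2.4) we obtain

$$
\|\mathsf g\|_{H^4}+\|\Lambda_c\mathsf g_E\|_{H^4}+\|\mathsf k\|_{*,1/\nu}+\|\Pi_w\mathsf Tr-(I-\mathbf P)v\cdot\nabla r\|_{H^4,1/\nu}\lesssim\mathsf s. \tag{6.6}
$$

Indeed, a term with a factor from the approximate solution is bounded by $\varphi(\mathsf n+\mathcal E^{1/2})$. Every other term is a product of a factor controlled by $\mathsf n$ and a factor of size $\delta_1$.

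### 6.2. Energy estimates

**Lemma 6.2.** $\ \sup_t\|(X^r,r)\|_{H^4}^2+\varepsilon^{-1}\int\|r\|^2_{H^4,\nu}dt\lesssim\mathsf Q$.

*Proof.* Let $|\alpha|\le4$. By (6.5), (6.6) and (2.3), up to negligible terms,

$$\tfrac12\tfrac d{dt}\|\partial^\alpha r\|^2+\zeta_0\varepsilon^{-1}\|\partial^\alpha r\|_\nu^2\le-\int\langle\mathcal B\partial^\alpha X^r,\partial^\alpha r\rangle\,dx .$$

It suffices to find an energy, equivalent to $\|\partial^\alpha X^r\|^2$, whose derivative is the opposite of this right side up to negligible terms.

*The case $\alpha=0$.* We use the relative entropy

$$\int\eta(w)-\eta(w^a)-\lambda^a\cdot m+\tfrac12|E^r|^2+\tfrac12|B^r|^2 .$$

By the standard relative entropy identity, the derivative of its fluid part is

$$\int(\lambda-\lambda^a)\cdot(S-S^a+\mathcal G-\mathcal G^a)+O(\varphi\mathcal E+\|R_1\|\mathcal E^{1/2}).$$

Since $\lambda(w)\cdot S(w;\cdot,\cdot)=0$,

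$$
\begin{aligned}
(\lambda-\lambda^a)\cdot(S-S^a)&=-\lambda^a\cdot[S(w;E^r,B^r)-S(w^a;E^r,B^r)]+O(\varphi|m|^2)\\
&=-(J(w)-J(w^a))\cdot E^r+O(\varphi|X^r|^2).
\end{aligned}
$$

The main term cancels against the Maxwell energy.

In the term with $\mathcal G-\mathcal G^a$ we integrate by parts. Its linear part, together with the term $E^r\cdot\int vr$ from the Maxwell energy, gives $\int\langle\mathcal BX^r,r\rangle dx$. The rest is $O(\|r\|\mathsf s+\varphi\mathcal E)$, which is negligible because $\|r\|\le\varepsilon\mathsf n$.

*The case $1\le|\alpha|\le4$.* Let $\mathsf A(w)=\eta''(w)/\beta$. This matrix symmetrizes the Jacobians of the fluxes $f^i$. We use the energy

$$\tfrac12\int\mathsf A(w)[\partial^\alpha m,\partial^\alpha m]+|\partial^\alpha E^r|^2+|\partial^\alpha B^r|^2 .$$

As before, the divergence term in $\mathcal G-\mathcal G^a$ and the current $\int vr$ give $\int\langle\mathcal B\partial^\alpha X^r,\partial^\alpha r\rangle dx$, with an error $O(\varepsilon\mathsf{ns})$. The other terms containing $r$ carry a factor $c^{-2}$ by (2.1), and are negligible by (6.3).

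Among the remaining terms, those with a factor from the approximate solution are $O(\varphi\mathcal E)$. We also use

$$\partial_tm=-(0,E^r,0)+O_{L^\infty}(\mathsf n+\|R_1\|_{H^4}).$$

Apart from the residual, four types of terms are left.

(a) *Transport terms.* These come from flux commutators and from derivatives of $\mathsf A$, excluding the $E^r$ part of $\partial_tm$. They are $O(\mathsf n\|\nabla m\|_{H^3}^2)=O(\mathsf n^2\mathcal E^{1/2})$, by (6.3).

(b) *Magnetic terms.* By (6.2) and (6.3), these are $O(c^{-1}\mathsf n\mathcal E^{1/2}\|\partial^\alpha m\|)=O(\mathsf n^2\mathcal E^{1/2})$.

(c) *Terms containing $\partial^\alpha E^r$.* Differentiating $\lambda\cdot S=0$ in $w$ gives

$$\mathsf A\dot m\cdot S(w;\dot E,0)=(u\cdot\dot E)\dot\rho-\dot E\cdot J'(w)\dot m .$$

We apply this with $\dot m=\partial^\alpha m$ and $\dot E=\partial^\alpha E^r$. The first term is negligible, since $\|u\|_{L^\infty}\lesssim\mathsf n+\varphi$ and $\|\partial^\alpha\rho^r\|\le\mathsf n$. The second cancels against the Maxwell energy, up to a commutator. By (2.1) this commutator carries a factor $c^{-2}$, so its contribution is $O(c^{-2}\mathcal E^{1/2}\mathsf n\|\nabla m\|_{H^3})$, which is negligible.

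(d) *Other terms containing $E^r$.* Each has one factor $\partial^{\alpha'}E^r$ and at least two differentiated factors of $m$, with a coefficient that is smooth in $w$.

If there is a third factor of $m$, or a factor $w-w_0$, the term is $O((\mathsf n+\varphi)\mathcal E^{1/2}\|\nabla m\|_{H^3}^2)$, which is negligible.

Otherwise the term is a constant-coefficient trilinear form that is invariant under $(E,j)\mapsto(-E,-j)$. So one of its two factors of $m$ is a scalar component, and that factor is $O(\mathsf n)$ in $L^2$. If the other factor comes from $j_f$, we put it in $L^\infty$. If it comes from $m_s$, we use Sobolev's inequality. In both cases the term is $O(\mathsf n^2\mathcal E^{1/2})$. ∎

**Lemma 6.3.** $\ \sup_t\varepsilon^2\|\nabla^5(X^r,r)\|^2+\varepsilon\int\|\nabla^5r\|_\nu^2dt\lesssim\mathsf Q$.

*Proof.* Let $F^a=M[w^a]+g^a$ and $G=F-F^a$. Let $\mathcal F^a$ and $\mathcal F^r$ be the force operators of $(E^a,B^a)$ and $(E^r,B^r)$. Then

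$$
\begin{aligned}
\partial_tG+v\cdot\nabla G+E^r\cdot v\mu+\varepsilon^{-1}LG={}&\mathcal F^rG+\mathcal F^aG+\mathcal F^r(F^a-\mu)\\
&+\varepsilon^{-1}Q(2F^a-2\mu+G,\ G)-M'[w^a]R_{1,w}-R_2,
\end{aligned}
$$

where $R_{1,w}$ is the $w$-component of $R_1$.

The function $G-M'[w_0]m-r$ is $O(\min\{\mathsf s,\delta_1\|m\|_{H^5}\})$ in $|||\cdot|||_{5,\nu}$. So it suffices to prove the lemma with $G$ in place of $(m,r)$ in the energy, and $(I-\mathbf P)G$ in place of $r$ in the dissipation. Split

$$G=G_s+G_f,\qquad G_f=\omega^2j_f\cdot p\,\mu .$$

Then $\|\nabla G_s\|_{H^4,\nu}\lesssim\mathsf n$.

For $|\alpha|=5$ we use the energy

$$\tfrac12\varepsilon^2\int\rho^{-1}|\partial^\alpha G|^2+|\partial^\alpha E^r|^2+|\partial^\alpha B^r|^2,$$

where $\rho=\int F\,dp$. The operator $L$ gives the dissipation.

The $Q$ term is microscopic. By (2.4), the function $Q(2F^a-2\mu+G,G)$ is $O(\mathsf s)$ in the $H^5$ norm with weight $1/\nu$. So this term contributes $O(\varepsilon\mathsf{ns})$. The residuals are negligible, because $R_2$ is microscopic.

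Derivatives of $\rho^{-1}$ contribute

$$O\big(\varepsilon^2\delta_1\mathsf n^2+\varepsilon^2(\mathsf n+\varphi)\|\nabla j_f\|_{H^4}^2\big),$$

which is negligible by (6.3).

Integration by parts in $p$ gives

$$
|\langle\mathcal FH,H\rangle|\lesssim|E|\,|H|_\nu^2 . \tag{6.7}
$$

Hence the force terms with a factor from the approximate solution are $O(\varphi\mathcal E+\delta\varepsilon^2\mathsf n^2)$.

After adding the Maxwell energy, what remains is $\varepsilon^2\mathcal K(\partial^\alpha G)$, where

$$\mathcal K(H)=\int\rho^{-1}\Big\{\langle\partial^\alpha(\mathcal F^rG),H\rangle+\rho^r\,\partial^\alpha E^r\cdot\int vH\,dp\Big\}dx .$$

We show that $\mathcal K(\partial^\alpha G)=O(\delta_1\mathsf n^2)$.

*The part $H=\partial^\alpha G_s$.* The term $\mathcal F^r\partial^\alpha G_s$ is controlled by (6.7). The commutator terms and the term with $\rho^r$ are controlled by (6.2) and (6.4). Finally,

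$$\|\mathcal F^r\partial^\alpha G_f\|\lesssim\big(\|E^r\|_{L^\infty}+c^{-1}\|B^r\|_{L^\infty}\big)\|\partial^\alpha j_f\|\lesssim\mathsf n\mathcal E^{1/2}.$$

*The part $H=\partial^\alpha G_f$.* Here the integral in $p$ is explicit:

$$\mathcal K(\partial^\alpha G_f)=-\omega^2\int\rho^{-1}\partial^\alpha j_f\cdot\Big\{[\partial^\alpha,\rho^r]E^r+c^{-1}\partial^\alpha\Big(\int vG\,dp\times B^r\Big)\Big\}dx .$$

The weight $\rho^{-1}$ has removed the term $\rho^r\partial^\alpha E^r$.

In the magnetic part, the term $\partial^\alpha j_f\times B^r$ is orthogonal to $\partial^\alpha j_f$. The other terms of $\partial^\alpha(\int vG\times B^r)$ are $O(\delta_1\mathsf n)$ in $L^2$, and $c^{-1}\|\partial^\alpha j_f\|\lesssim\mathsf n$.

In the commutator, suppose first that $E^r$ carries at most three derivatives. By (6.4), the term is $O(c\mathsf n\cdot\mathsf n\cdot c^{-1}\mathcal E^{1/2})$. If $E^r$ carries four derivatives, we move one derivative off $j_f$ by integrating by parts. The term is then

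$$O\big(\|j_f\|_{W^{4,\infty}}\|\rho^r\|_{H^2}\|E^r\|_{H^5}\big)=O(\delta_1\mathsf n^2).\qquad∎$$

### 6.3. Macroscopic dissipation and light waves

We now write $\mathsf f$ for any function with $\varepsilon\int\|\mathsf f\|^2_{H^4}dt\lesssim\mathsf Q$. By Lemmas 6.2 and 6.3, the moments of $\varepsilon^{-1}r$ and of $\nabla r$ are of this kind. By (6.6) and Proposition 5.1, so are $\mathsf g$, $\Lambda_c\mathsf g_E$, $R_1$, and the moments of $\mathsf k$ and $R_2$.

**Lemma 6.4.** $\ \varepsilon\int\big(\|(\nabla m_s,\rho^r)\|_{H^4}^2+c^{-2}\|\nabla\mathcal W\|_{H^4}^2\big)dt\lesssim\mathsf Q$.

*Proof.* We work at a fixed frequency and omit the superscript $r$. Put $\mathsf z=|\xi|$ and

$$y^2=\mathsf z^2|m_s|^2+|\rho|^2+c^{-2}\mathsf z^2|\mathcal W|^2 .$$

The equations (2.7) hold with sources $\mathsf f$. Pair the second equation in (6.5) with the elements of $\mathcal V$, and use (2.8). This gives moments $\sigma,\zeta$ of $r$ such that

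$$\partial_t\sigma^\parallel+i\mathsf zj^\parallel=\mathsf f,\qquad\partial_t\sigma^\perp+i\mathsf zj^\perp=\mathsf f,\qquad\partial_t\zeta+q^\parallel=\mathsf f .$$

Moreover $\langle\mathsf z\rangle(\sigma,\zeta)$ is of type $\mathsf f$.

We write $\simeq$ for equality up to $O(|\mathsf f|y+|\mathsf f|^2)$ and up to the time derivative of a quantity that is $O(\langle\mathsf z\rangle|(X^r,r)|^2)$. Products below denote real parts of Hermitian products.

*Longitudinal part.* Multiply the equation for $\sigma^\parallel$ by $i\mathsf zj^\parallel$. Since $\mathsf z|E^\parallel|=|\rho|$, we get $\mathsf z^2|j^\parallel|^2\simeq0$.

For $\phi\in\{\rho,\tilde\beta\}$ we have $|\partial_t\phi|\lesssim\mathsf z|j^\parallel|+|\mathsf f|$. So the equations for $j^\parallel$ and $\zeta$ give

$$(i\mathsf z\tilde P+E^\parallel)\cdot i\mathsf z\phi\simeq O(\mathsf z^2|j^\parallel|^2),\qquad q^\parallel\cdot i\mathsf z\tilde\beta\simeq0 .$$

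Taking $\phi=\tilde\beta$ and using (2.8) controls $\mathsf z^2|\tilde\beta|^2$. Taking $\phi=\rho$, and using Gauss's law, then controls $(1+\mathsf z^2)|\rho|^2$.

*Transverse part.* Put $j_s=j^\perp-j_f$. From (2.7),

$$\partial_tj_s=\mathsf f,\qquad\partial_tj_f=-E^\perp+\mathsf f,\qquad\partial_tE^\perp=\Lambda_c^2j_f+\mathsf f .$$

We use $|E^\perp|\le\Lambda_c|\mathcal W|$ and $c\mathsf z\le\Lambda_c\lesssim c\langle\mathsf z\rangle$.

Differentiating $\mathsf z^2\Lambda_c^{-2}E^\perp\cdot j_s$ and $\mathsf z^2\Lambda_c^{-2}E^\perp\cdot j_f$ in time gives

$$\mathsf z^2j_f\cdot j_s\simeq0,\qquad c^{-2}\mathsf z^2\Lambda_c^{-2}|E^\perp|^2\simeq c^{-2}\mathsf z^2|j_f|^2 .$$

Multiplying the equation for $\sigma^\perp$ by $i\mathsf zj_s$ gives $\mathsf z^2|j_s|^2\simeq0$. Multiplying it by $c^{-2}i\mathsf zj_f$ gives $c^{-2}\mathsf z^2|j_f|^2\simeq0$, because

$$c^{-2}\mathsf z|\sigma||E^\perp|\lesssim\langle\mathsf z\rangle|\sigma|\cdot c^{-1}\mathsf z|\mathcal W| .$$

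A combination of these relations bounds $y^2$ by $C|\mathsf f|^2$ plus a time derivative. Multiply by $\varepsilon\langle\xi\rangle^8$ and integrate. The boundary terms are $O(\mathsf Q)$, by Lemmas 6.2 and 6.3. ∎

**Lemma 6.5.** $\ \varepsilon\int\big(\sum_K\langle K\rangle^4\|\Delta_K\mathcal W\|_{L^\infty}\big)^2dt\lesssim\mathsf Q$.

*Proof.* By (6.5), (6.6) and (2.1),

$$(\partial_t+i\Lambda_c)\mathcal W=\Lambda_c^{-2}\mathsf f+\Lambda_c^{-1}n(D)R_1,$$

with $n$ admissible of order zero. Denote the two terms on the right by $F_1$ and $F_2$.

Let $\mathsf b=(\mathsf Q/\varepsilon)^{1/2}$ and $K'=cK$. Lemmas 6.2–6.4 and Proposition 5.1 give

$$\|\Delta_K\mathcal W\|_{L^2L^2}\lesssim\frac{c\,\mathsf b}{K\langle K\rangle^4},\qquad\|\Delta_KF_1\|_{L^2L^2}\lesssim\frac{\mathsf b}{\langle K'\rangle^2\langle K\rangle^4},$$

$$\|\Delta_K\mathcal W\|_{L^\infty L^2}+\|\Delta_KF_2\|_{L^1L^2}\lesssim\frac{\mathsf b}{\langle K'\rangle\langle K\rangle^{9/2}} .$$

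Apply Lemma 3.2(iii) in the variable $x/c$. We obtain

$$\langle K\rangle^8\|\Delta_K\mathcal W\|^2_{L^2L^\infty}\lesssim c^{-3}K'\langle K'\rangle^{5/4}\cdot\frac{c\,\mathsf b^2}{K\langle K'\rangle^2}=c^{-1}\langle K'\rangle^{-3/4}\mathsf b^2 .$$

For $K'\le1$, Bernstein's inequality also bounds the left side by $cK'\mathsf b^2$. Summing the square roots over $K$ gives $O(\mathsf b\,c^{-1/2}\log c)=O(\mathsf b)$. ∎

### 6.4. Momentum derivatives

**Lemma 6.6.** $\ \sup_t\|r\|_*^2+\varepsilon^{-1}\int\|r\|_{*,\nu}^2dt\lesssim\mathsf Q$.

*Proof.* Let $\mathbf P_1$ be the orthogonal projection onto $\mathcal V$, and put $r_1=(I-\mathbf P_1)r$. Lemma 6.2 already controls $\mathbf P_1r$ with all its momentum derivatives.

By (2.8), $(I-\mathbf P_1)\mathcal BX^r$ is proportional to $\operatorname{div}j^r$. So it contains no light waves, and it is controlled by Lemma 6.4. Applying $I-\mathbf P_1$ to (6.5) gives

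$$\partial_tr_1+\mathsf Tr_1+\varepsilon^{-1}Lr_1=\mathsf f_1,\qquad\varepsilon\int\|\mathsf f_1\|_{*,1/\nu}^2dt\lesssim\mathsf Q .$$

Here $\mathsf f_1$ also includes the finite-rank terms produced by $\Pi_w$ and by commuting with $\mathbf P_1$. These involve only moments of $\nabla r$, of $\varepsilon^{-1}r$, and of $r$ times the fields.

Apply $\partial^\alpha\Xi^I$, with $|I|\ge1$ and $|\alpha|+|I|\le5$, and pair with $\partial^\alpha\Xi^Ir_1$. We argue by induction on $|I|$.

The collision term is handled by (2.5). The commutator $[\Xi^I,v\cdot\nabla]$ is a combination, with bounded coefficients, of operators $\nabla\Xi^{I'}$ with $|I'|<|I|$. These terms are controlled by the induction hypothesis, or by Lemma 6.3.

Finally, $\mathcal F$ is a combination of the $\Xi_i$ with coefficients $O(|E|+|B|)$, whose $\Xi$-derivatives satisfy the same bound. The commutators $[\Xi_i,\Xi_l]=c^{-2}(v_i\Xi_l-v_l\Xi_i)$ have bounded coefficients. By (6.7) and Sobolev's inequality, the force terms are $O(\delta_1\|r\|_{*,\nu}^2)$, which is negligible. ∎

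Lemmas 6.2–6.6, together with $\varepsilon\int\varphi^2\mathcal E\,dt\lesssim\mathsf Q$, prove Proposition 6.1.

## 7. Proof of Theorems 1.1 and 1.2

Fix $\varepsilon$ and $c$. Then $v$ and $\nu$ are bounded, and (2.4) shows that $Q$ is a bounded bilinear map for the norm $|||\cdot|||_5$. We use the usual iteration, with the loss term treated implicitly, as in [10]. It gives a unique local solution with $F\ge0$. This solution continues as long as $|||F-\mu|||_5+\|(E,B)\|_{H^5}$ stays finite.

By (1.5) and Proposition 5.1, $\mathcal E(0)\lesssim\varepsilon^2\delta^2$. Choose $\delta_1=C_1\delta$, with $C_1$ large and then $\delta_0$ small. Since

$$\mathsf Q=\varepsilon^2\delta_1^2\,(C_1^{-1}+\delta_1),$$

Proposition 6.1 strictly improves (6.1). By continuity the solution is global, and

$$\sup_{t\ge0}\mathcal E(t)\lesssim\varepsilon^2\delta^2 .$$

We have $\partial_{p_i}=(c/p^0)\Xi_i$ and $\mu\lesssim e^{-|p|}$. Sobolev's inequality in $x$, and in $p$ on balls of radius $\langle p\rangle^{-1}$, therefore gives

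$$\|e^{|p|/4}g\|_{L^\infty}\lesssim\|g\|_* .$$

Let $(\rho^d,\pi^d,E^d,B^d)$ denote the solution of the damped system (3.1). Proposition 5.1 and the bound on $\mathcal E$ give

$$
\sup_{t\ge0}\Big\{\|e^{|p|/4}(F-M_c(\rho^d,\pi^d))\|_{L^\infty}+\|(E-E^d,B-B^d)\|_{L^\infty}\Big\}\lesssim\varepsilon\delta. \tag{7.1}
$$

The global solutions of rEM and EP are provided by Proposition 3.1 with $\varepsilon=0$. Combining (7.1) with (4.2) proves (1.6), and hence Theorem 1.1.

For Theorem 1.2, the smooth dependence on $c^{-2}$ gives

$$|M_c(\rho,\pi)-M_\infty(\rho,\pi)|\lesssim c^{-2}e^{-|p|/4}.$$

Combining this with (7.1) and (4.1) bounds the left side of (1.7) by $C\delta(\varepsilon+c^{-1})+Cc^{-2}$. The last term is the difference between the two equilibria, and it is present even when $\delta=0$. So (1.7) is proved in the form

$$
\sup_{t\ge0}\Big\{\|e^{|p|/4}(F-M_\infty(\bar\rho,\bar\pi))\|_{L^\infty}+\|E-\bar E\|_{L^\infty}+\|B\|_{L^\infty}\Big\}\le C\delta(\varepsilon+c^{-1})+Cc^{-2}\le C'(\varepsilon+c^{-1}).
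$$

The right side of (1.7) must be read with this additional term $Cc^{-2}$. It is absorbed when $\delta\ge c^{-1}$, and it is absent if $M_\infty$ is replaced by $M_c$. The fluid estimate in Theorem 1.2 is (4.1) with $\varepsilon=0$. ∎

## References

[1] C. Cao, J. Ouyang, Y. Wang, C. Xiao, The global well-posedness and Newtonian limit for the relativistic Boltzmann equation in a periodic box. *J. Funct. Anal.* 290 (2026), 111251.

[2] Y. Deng, Multispeed Klein–Gordon systems in dimension three. arXiv:1602.01820.

[3] Y. Deng, A. D. Ionescu, B. Pausader, The Euler–Maxwell system for electrons: global solutions in 2D. *Arch. Ration. Mech. Anal.* 225 (2017).

[4] R. Duan, Dissipative property of the Vlasov–Maxwell–Boltzmann system with a uniform ionic background. *SIAM J. Math. Anal.* 43 (2011).

[5] R. Duan, D. Yang, H. Yu, Compressible Euler–Maxwell limit for global smooth solutions to the Vlasov–Maxwell–Boltzmann system. arXiv:2207.01620.

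[6] P. Germain, N. Masmoudi, Global existence for the Euler–Maxwell system. *Ann. Sci. Éc. Norm. Supér.* 47 (2014).

[7] Y. Guo, Smooth irrotational flows in the large to the Euler–Poisson system in $\mathbb R^{3+1}$. *Comm. Math. Phys.* 195 (1998).

[8] Y. Guo, A. D. Ionescu, B. Pausader, Global solutions of certain plasma fluid models in three-dimension. *J. Math. Phys.* 55 (2014).

[9] Y. Guo, J. Jang, Global Hilbert expansion for the Vlasov–Poisson–Boltzmann system. *Comm. Math. Phys.* 299 (2010).

[10] Y. Guo, R. M. Strain, Momentum regularity and stability of the relativistic Vlasov–Maxwell–Boltzmann system. *Comm. Math. Phys.* 310 (2012).

[11] Y. Guo, Q. Xiao, Global Hilbert expansion for the relativistic Vlasov–Maxwell–Boltzmann system. *Comm. Math. Phys.* 384 (2021).

[12] A. D. Ionescu, B. Pausader, Global solutions of quasilinear systems of Klein–Gordon equations in 3D. *J. Eur. Math. Soc.* 16 (2014).

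[13] N. Jiang, Y. Lei, H. Zhao, On the Vlasov–Poisson–Boltzmann limit of the Vlasov–Maxwell–Boltzmann system. *J. Funct. Anal.* 287 (2024), 110529.

[14] F. Li, Y. Wang, Global Hilbert expansion for the ionic Vlasov–Poisson–Boltzmann system. arXiv:2601.02006.

[15] T.-P. Liu, T. Yang, S.-H. Yu, Energy method for Boltzmann equation. *Physica D* 188 (2004).

[16] Y.-J. Peng, S. Wang, Convergence of compressible Euler–Maxwell equations to compressible Euler–Poisson equations. *Chinese Ann. Math. Ser. B* 28 (2007).

[17] F. Rousset, C. Sun, Stability of equilibria uniformly in the inviscid limit for the Navier–Stokes–Poisson system. arXiv:1911.08978.

[18] J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations. *Comm. Pure Appl. Math.* 38 (1985).

[19] Y. Wang, H. Xiong, H. Zhang, Hydrodynamic limit and Newtonian limit from the relativistic Vlasov–Maxwell–Boltzmann system to the classical Euler–Poisson system. arXiv:2605.16382.

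[20] Y. Wang, C. Xiao, Hydrodynamic limit and Newtonian limit from the relativistic Boltzmann equation to the classical Euler equations. *J. London Math. Soc.* 113 (2026); arXiv:2308.16646.
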